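\documentclass[11pt,a4paper]{article}
\usepackage[T1]{fontenc}
\usepackage{amsmath,amssymb,amsthm}
\usepackage{geometry}

\newtheorem{theorem}{Theorem}[section]
\newtheorem{prop}[theorem]{Proposition}
\newtheorem{lem}[theorem]{Lemma}
\numberwithin{equation}{section}

\newcommand{\R}{\mathbb R}
\newcommand{\F}{\mathcal F_0}
\newcommand{\LL}{\mathcal L^2}
\newcommand{\HH}{\mathcal H^1}
\newcommand{\divg}{\operatorname{div}}
\newcommand{\dd}{\,\mathrm d}

\title{A short proof of large-data decay for the fluid+disk system}
\author{Claude}
\date{Autonomous unpublished manuscript}

\begin{document}
\maketitle

\begin{abstract}
We consider a rigid disk moving freely in a 2D viscous incompressible fluid. Ferriere and Hillairet proved that solutions with data of any size in $L^2\cap L^q$, $1<q<2$, decay at the rates of the heat equation. We give a short proof of this theorem which takes only the Cauchy theory from earlier work on the system. A single explicit test function bounds the velocity of the disk in terms of the fluid-structure operator, and the rest follows from the spectral theorem and the Duhamel formula. No $L^p$ theory of the semigroup and no negative power of the operator is needed. The same lemmas give the local stability of the Lamb--Oseen vortex.
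\end{abstract}

\section{Introduction}

This note concerns the large-time behavior of a rigid disk immersed in a viscous incompressible fluid that fills the rest of the plane. In the frame that translates with the disk, the equations are
\begin{align}
\partial_t v+((v-\ell)\cdot\nabla)v-\Delta v+\nabla P=0,\quad \divg v=0&\qquad\text{in }\F,\label{eq:NS}\\
v=\ell+\omega x^\perp&\qquad\text{on }\partial B_0,\\
m\ell'=-\int_{\partial B_0}\Sigma n\dd\sigma,\qquad
\mathcal J\omega'=-\int_{\partial B_0}x^\perp\cdot\Sigma n\dd\sigma.&\label{eq:Newton}
\end{align}
Here $B_0$ is the unit disk, $\F=\R^2\setminus\overline{B_0}$ and $x^\perp=(-x_2,x_1)$. The unknowns are the velocity $v$ and the pressure $P$ of the fluid, and the translation and angular velocities $\ell$ and $\omega$ of the disk. The stress tensor is $\Sigma=2D(v)-P\operatorname{Id}$, where $D(v)$ is the symmetric part of $\nabla v$, and the normal $n$ points into the disk. The fluid has density and viscosity $1$, and $m,\mathcal J>0$ are the mass and inertia of the disk. Finite-energy initial data are triplets $(v_0,\ell_0,\omega_0)\in L^2(\F)\times\R^2\times\R$ such that
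\begin{equation}\label{eq:compat}
\divg v_0=0\ \text{ in }\F,\qquad v_0\cdot n=(\ell_0+\omega_0x^\perp)\cdot n\ \text{ on }\partial B_0 .
\end{equation}

\medskip
Takahashi and Tucsnak \cite{TT} showed that such data generate a unique global finite-energy solution. They write the linearized system as $\partial_tV+AV=0$, where $V$ gathers $(v,\ell,\omega)$ and $A$ is a self-adjoint operator, called the fluid-structure operator. Ervedoza, Hillairet and Lacave \cite{EHL} established $L^p$--$L^q$ estimates for $e^{-tA}$, by means of an angular decomposition and of the known estimates for the Stokes semigroup in exterior domains. They deduced decay rates for the nonlinear system when the energy is small. Ferriere and Hillairet \cite{FH} then removed the smallness assumption. Our purpose is to give a simpler proof of their theorem.

\begin{theorem}[{\cite[Theorem 1.1]{FH}}]\label{thm:main}
Let $q\in(1,2)$. Let $(v_0,\ell_0,\omega_0)\in L^2(\F)\times\R^2\times\R$ satisfy \eqref{eq:compat} and $v_0\in L^q(\F)$. Then the finite-energy solution of \eqref{eq:NS}--\eqref{eq:Newton} with these data at $t=0$ satisfies
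\begin{align}
&\sup_{t>0}\,t^{\frac1q-\frac1p}\|v(t)\|_{L^p(\F)}<\infty\qquad\forall\,p\in[2,\infty),\label{eq:dec1}\\
&\sup_{t>0}\,t^{\frac1q}\bigl(|\ell(t)|+\|\nabla v(t)\|_{L^2(\F)}\bigr)<\infty.\label{eq:dec2}
\end{align}
\end{theorem}

The case $p=2$ and the gradient bound are not in the statement of \cite{FH}, but come with the proof. In the arXiv version of \cite{FH} the weight in \eqref{eq:dec1} is printed as $t^{1/p-1/q}$. This is a misprint: the intended weight is that of \cite[Theorem 1.3]{EHL}, which is the one above.

\medskip
The difficulty lies in the term $\ell\cdot\nabla v$, because in two dimensions the dissipation does not control $|\ell|$. The proof in \cite{FH} adapts a method of Gallay and Maekawa \cite{GM}. It propagates the $L^q$ integrability of the solution, shows that $\ell\in L^2(0,\infty)$, and describes the range of $A^\mu$ through a resolvent computation with Bessel functions. An energy estimate for $A^{-\mu}V$ then shows that the energy becomes small, so that the small-data theorem of \cite{EHL} applies.

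We use none of these steps, and no result of \cite{EHL} or \cite{FH}. Our starting point is the inequality
\begin{equation}\label{eq:intro}
|\ell_U|^2\le C\,\|U\|\,\|AU\|,\qquad U\in\mathcal D(A),
\end{equation}
where $\|\cdot\|$ is the energy norm and $\ell_U$ is the translation velocity carried by $U$. We prove it by testing $AU$ against the Leray projection of a truncated logarithm. The Dirichlet integral obeys the same inequality, so $|\ell|$ can be treated exactly like $\|\nabla v\|_{L^2}$. Restarting the solution at a time of small dissipation, we find that both are $o(t^{-1/2})$, however large the data. The nonlinearity is then a linear term with a small coefficient, and one application of the Duhamel formula gives the rates.

Several of these ideas have precedents. Inequality \eqref{eq:intro} is equivalent to the bound $|\ell_{e^{-tA}U}|\le Ct^{-1/2}\|U\|$, which is contained in \cite[Theorem 1.1]{EHL}. Our direct proof can be seen as a variational form of the observation, made there, that the first angular mode reduces to a heat equation without pressure. For fixed domains, the derivation of decay from the $L^2$ theory of the Stokes operator, including the bound $o(t^{-1/2})$ for the gradient, goes back to Borchers and Miyakawa \cite{BM} and Kozono and Ogawa \cite{KO}. Time-weighted norms are those of Fujita and Kato \cite{FK}, and restarting at a time of small dissipation is an idea of Leray \cite{Leray}.

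\medskip
The second large-time result of \cite{FH} concerns the Lamb--Oseen vortex
\[
\Theta(t,x)=G(t,|x|)\,x^\perp,\qquad G(t,r)=\frac{1-e^{-r^2/(4(1+t))}}{2\pi r^2},
\]
which has infinite energy. Given $t_0\ge0$, $\alpha\in\R$ and a triplet $(w_0,\ell_0,\omega_0)$ satisfying \eqref{eq:compat}, we prescribe
\begin{equation}\label{eq:dataO}
v(t_0)=\alpha\Theta(t_0)+w_0,\qquad \ell(t_0)=\ell_0,\qquad\omega(t_0)=\alpha G(t_0,1)+\omega_0 .
\end{equation}
The lemmas used for Theorem \ref{thm:main} also give the following statement.

\begin{theorem}\label{thm:oseen}
Let $q\in(1,2)$. There is $\varepsilon_0=\varepsilon_0(q,m,\mathcal J)>0$ with the following property. If $t_0\ge0$, $w_0\in L^2(\F)\cap L^q(\F)$ and $|\alpha|+\|w_0\|_{L^2(\F)}+|\ell_0|+|\omega_0|\le\varepsilon_0$, then \eqref{eq:NS}--\eqref{eq:Newton}, \eqref{eq:dataO} has a global mild solution, and for all $p\in[2,\infty)$
\[
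\sup_{t>t_0}\,(t-t_0)^{\frac1q-\frac1p}\|v(t)-\alpha\Theta(t)\|_{L^p(\F)}<\infty,
\qquad
\sup_{t>t_0}\,(t-t_0)^{\frac1q}|\ell(t)|<\infty .
\]
\end{theorem}

In particular $t^{1/2-1/p}\|v(t)-\alpha\Theta(t)\|_{L^p(\F)}\to0$. This is \cite[Theorem 1.3]{FH}, without the assumption that $t_0$ is large. The threshold depends on $q$, as it does in the proof given there. The remaining theorem of \cite{FH}, on the Cauchy problem for large perturbations of the vortex, is neither used nor reproved here.

\medskip
Section \ref{sec:prelim} sets up the functional framework and proves three lemmas, among them \eqref{eq:intro}. Theorem \ref{thm:main} is proved in Section \ref{sec:finite} and Theorem \ref{thm:oseen} in Section \ref{sec:oseen}.

\section{Functional setting and technical lemmas}\label{sec:prelim}

Constants denoted by $C$ depend only on $m$, $\mathcal J$ and the exponents involved. Lebesgue norms are taken on $\R^2$ unless a domain is indicated.

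\subsection{Function spaces and the convection term}

As in \cite{TT}, we extend the fluid velocity to $B_0$ by the velocity of the disk. Triplets satisfying \eqref{eq:compat} then become the elements of
\[
\LL=\{U\in L^2(\R^2)^2:\ \divg U=0\text{ in }\R^2,\quad U=\ell_U+\omega_Ux^\perp\text{ in }B_0\}.
\]
We equip this space with the scalar product
\[
\langle U,\Phi\rangle=\int_{\F}U\cdot\Phi+m\,\ell_U\cdot\ell_\Phi+\mathcal J\omega_U\omega_\Phi ,
\]
whose norm $\|\cdot\|$ is equivalent to the $L^2$ norm. The subspace $\HH=\LL\cap H^1(\R^2)^2$ is dense in $\LL$, as one sees by dilating slightly and convolving with a radial mollifier. For $U\in\HH$ and $t>0$ we set
\[
[U]=\|\nabla U\|_{L^2}+|\ell_U|,\qquad N_t(U)=\|U\|+\sqrt t\,[U].
\]
Each $N_t$ is a norm equivalent to the $H^1$ norm. The Gagliardo--Nirenberg inequality in the plane gives
\begin{equation}\label{eq:GN}
\|U\|_{L^p}\le C\|U\|^{\frac2p}\|\nabla U\|_{L^2}^{1-\frac2p}\le C\,t^{\frac1p-\frac12}N_t(U),\qquad 2\le p<\infty .
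\end{equation}

For $\theta\in[0,1)$ and a linear form $f$ on $\HH$, let $|f|_\theta$ be the smallest $K\in[0,\infty]$ such that
\[
|f(\Phi)|\le K\|\Phi\|^{1-\theta}\|\nabla\Phi\|_{L^2}^\theta\qquad\forall\,\Phi\in\HH .
\]
We identify $U\in\LL$ with the form $\langle U,\cdot\rangle$, so that $|U|_0=\|U\|$. If $q\in(1,2)$ has conjugate exponent $q'$, then $|\langle U,\Phi\rangle|\le C\|U\|_{L^q}\|\Phi\|_{L^{q'}}$, and \eqref{eq:GN} yields
\begin{equation}\label{eq:Lq}
|U|_{2\gamma}\le C\|U\|_{L^q},\qquad\text{where }\gamma=\frac1q-\frac12\in\Bigl(0,\frac12\Bigr).
\end{equation}
This is the only way in which the $L^q$ hypothesis will be used.

For $U,V\in\HH$, the convection term is the linear form
\[
Q(U,V):\ \Phi\mapsto\int_{\F}\bigl((U-\ell_U)\cdot\nabla V\bigr)\cdot\Phi .
\]

\begin{lem}\label{lem:Q}
Let $\theta\in(0,1)$. For all $U,V\in\HH$ and $s>0$,
\begin{align}
|Q(U,V)|_\theta&\le C\bigl([V]\,\|U\|^\theta[U]^{1-\theta}+[U]\,\|V\|^\theta[V]^{1-\theta}\bigr)\label{eq:Q1}\\
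&\le C s^{\frac{\theta-1}2}\bigl([V]\,N_s(U)+[U]\,N_s(V)\bigr).\label{eq:Q2}
\end{align}
\end{lem}

\begin{proof}
In $B_0$ we have $(U-\ell_U)\cdot\nabla V=-\omega_U\omega_V\,x$, which is orthogonal in $L^2(B_0)$ to rigid fields. We may therefore integrate over $\R^2$ in the definition of $Q$. With $a=2/\theta$ and $b=2/(1-\theta)$, H\"older's inequality gives
\[
\Bigl|\int_{\R^2}(U\cdot\nabla V)\cdot\Phi\Bigr|\le\|U\|_{L^a}\|\nabla V\|_{L^2}\|\Phi\|_{L^b},
\]
and by \eqref{eq:GN} this produces the first term of \eqref{eq:Q1}. Estimating before and after an integration by parts, we also have
\[
\Bigl|\int_{\R^2}(\ell_U\cdot\nabla V)\cdot\Phi\Bigr|\le|\ell_U|\min\bigl(\|\nabla V\|_{L^2}\|\Phi\|_{L^2},\ \|V\|_{L^2}\|\nabla\Phi\|_{L^2}\bigr).
\]
Since $\min(y,z)\le y^{1-\theta}z^\theta$, this produces the second term. Finally, \eqref{eq:Q2} follows from $\|U\|\le N_s(U)$ and $[U]\le s^{-1/2}N_s(U)$.
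\end{proof}

\subsection{The operator $A$ and the velocity of the disk}

For $U,\Phi\in\HH$, incompressibility and rigidity give $2\int_{\F}D(U):D(\Phi)=\int_{\R^2}\nabla U:\nabla\Phi$. This form is closed and densely defined in $\LL$. The fluid-structure operator $A$ is the associated nonnegative self-adjoint operator:
\[
\langle AU,\Phi\rangle=\int_{\R^2}\nabla U:\nabla\Phi\qquad\forall\,U\in\mathcal D(A),\ \Phi\in\HH .
\]
We need no description of $\mathcal D(A)$. The next lemma is the heart of the proof.

\begin{lem}\label{lem:key}
For all $U\in\mathcal D(A)$, we have $[U]^2\le C\|U\|\,\|AU\|$.
\end{lem}

\begin{proof}
Since $\|\nabla U\|_{L^2}^2=\langle AU,U\rangle$, only $\ell_U$ has to be estimated. Fix $R>1$ and a unit vector $e$, and define
\[
\chi(x)=\log_+\frac{R}{\max(1,|x|)},\qquad \Phi=\mathbb P(\chi e)=\chi e-\nabla(e\cdot\nabla\psi).
\]
Here $\mathbb P$ is the Leray projector of the whole plane and $\psi$ is the Newtonian potential of $\chi$. The function $\psi$ is radial and $\Delta\psi=\log R$ in $B_0$, so $\nabla\psi=\frac12(\log R)\,x$ in $B_0$. Hence $\Phi=\frac12(\log R)\,e$ is constant in $B_0$. It follows that $\Phi\in\HH$, and
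\[
\|\Phi\|\le C\|\chi\|_{L^2}\le C\bigl\|\log_+(R/|x|)\bigr\|_{L^2}\le CR .
\]
Let $\overline U(r)$ be the mean of $U$ on the circle $|x|=r$, so that $\overline U(r)=\ell_U$ for $r\le1$. The projector $\mathbb P$ is orthogonal in $L^2(\R^2)^2$, commutes with derivatives and fixes $U$. Therefore
\[
\langle AU,\Phi\rangle=\int_{\R^2}\nabla(U\cdot e)\cdot\nabla\chi
=-2\pi\int_1^R\overline U'(r)\cdot e\dd r=2\pi\bigl(\ell_U-\overline U(R)\bigr)\cdot e .
\]
Thus $|\ell_U-\overline U(r)|\le Cr\|AU\|$ for all $r>1$, and trivially for $r\le1$. Averaging over a disk of any radius $R>0$, we obtain
\[
|\ell_U|\le CR\|AU\|+\frac1{\pi R^2}\int_{|x|<R}|U|\le C\bigl(R\|AU\|+R^{-1}\|U\|\bigr).
\]
It remains to optimize in $R$.
\end{proof}

Let $S(t)=e^{-tA}$. Since $\|A^{1/2}U\|=\|\nabla U\|_{L^2}$, the spectral theorem gives, for $t>0$,
\begin{equation}\label{eq:spec}
\|S(t)U\|\le\|U\|,\qquad\|\nabla S(t)U\|_{L^2}\le\frac{\|U\|}{\sqrt t},\qquad
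\|AS(t)U\|\le\min\Bigl(\frac{\|U\|}{t},\frac{\|\nabla U\|_{L^2}}{\sqrt t}\Bigr).
\end{equation}
For $f\in(\HH)'$ we define $S(t)f\in\LL$ by $\langle S(t)f,\Phi\rangle=f(S(t)\Phi)$. Then $S(t)f=S(t/2)S(t/2)f$ belongs to $\mathcal D(A)$, and depends continuously on $(t,f)\in(0,\infty)\times(\HH)'$ with values in $\HH$.

\begin{lem}\label{lem:S}
Let $t>0$.
\begin{enumerate}
\item[(i)] For $U\in\HH$, we have $\sqrt t\,[S(t)U]\le C\|U\|^{1/2}\bigl(t\|\nabla U\|_{L^2}^2\bigr)^{1/4}$.
\item[(ii)] For $\theta\in[0,1)$ and $f\in(\HH)'$, we have $N_t(S(t)f)\le Ct^{-\theta/2}|f|_\theta$.
\item[(iii)] Let $0\le2\mu<\theta<1$. If $f:(0,t)\to(\HH)'$ is continuous and $|f(s)|_\theta\le Ks^{\frac\theta2-1-\mu}$, then
\[
N_t\Bigl(\int_0^tS(t-s)f(s)\dd s\Bigr)\le CKt^{-\mu},
\]
and the integral converges absolutely in $\HH$.
\end{enumerate}
\end{lem}

\begin{proof}
Item (i) follows from Lemma \ref{lem:key} and \eqref{eq:spec}. For (ii), the first two bounds in \eqref{eq:spec} give $|f(S(t)\Phi)|\le t^{-\theta/2}|f|_\theta\|\Phi\|$, that is, $\|S(t)f\|\le t^{-\theta/2}|f|_\theta$. Hence $\|AS(t)f\|\le2t^{-1}\|S(t/2)f\|\le Ct^{-1-\theta/2}|f|_\theta$, and Lemma \ref{lem:key} applies. For (iii), we use $N_t\le(t/(t-s))^{1/2}N_{t-s}$ and (ii) to get
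\[
\int_0^tN_t\bigl(S(t-s)f(s)\bigr)\dd s\le CKt^{-\mu}\int_0^1(1-\sigma)^{-\frac{1+\theta}2}\sigma^{\frac\theta2-1-\mu}\dd\sigma .
\]
The last integral is finite because $2\mu<\theta<1$.
\end{proof}

\subsection{Finite-energy solutions}

We quote the Cauchy theory in the following form. See also \cite[Section 3.1]{LT} for the continuity in $\LL$.

\begin{theorem}[Takahashi--Tucsnak \cite{TT}]\label{thm:TT}
For each $V_0\in\LL$, system \eqref{eq:NS}--\eqref{eq:Newton} has a unique finite-energy solution, that is, a unique $V\in C([0,\infty);\LL)\cap L^2_{\rm loc}([0,\infty);\HH)$ such that $V(0)=V_0$ and
\begin{equation}\label{eq:weak}
\frac{\mathrm d}{\mathrm dt}\langle V,\Phi\rangle+\int_{\R^2}\nabla V:\nabla\Phi+Q(V,V)(\Phi)=0\qquad\forall\,\Phi\in\HH .
\end{equation}
It satisfies
\begin{equation}\label{eq:energy}
\|V(t)\|^2+2\int_0^t\|\nabla V(s)\|_{L^2}^2\dd s\le\|V_0\|^2\qquad\forall\,t\ge0 .
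\end{equation}
If $V_0\in\HH$, the solution is strong, and in particular $V\in C([0,\infty);\HH)$.
\end{theorem}

Since $V(\tau)\in\HH$ for almost every $\tau$, uniqueness shows that every finite-energy solution belongs to $C((0,\infty);\HH)$. By \eqref{eq:weak}, it also belongs to $C^1((0,\infty);(\HH)')$. Differentiating $s\mapsto\langle V(s),S(t-s)\Phi\rangle$, we obtain the Duhamel formula
\begin{equation}\label{eq:duh}
V(t)=S(t-\tau)V(\tau)-\int_\tau^tS(t-s)Q(V(s),V(s))\dd s,\qquad0<\tau<t .
\end{equation}

\section{Decay of finite-energy solutions}\label{sec:finite}

In this section $V$ is the finite-energy solution with data $V_0\in\LL$. We prove two propositions, the first of which needs no further assumption on $V_0$.

\begin{prop}\label{prop:small}
The function $\eta(t)=\sqrt t\,[V(t)]$ tends to $0$ as $t\to0$ and as $t\to\infty$.
\end{prop}

\begin{prop}\label{prop:rate}
If $V_0\in L^q(\R^2)^2$ with $q\in(1,2)$, and $\gamma=\frac1q-\frac12$, then $\sup_{t>0}t^\gamma N_t(V(t))<\infty$.
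\end{prop}

Theorem \ref{thm:main} follows at once from Proposition \ref{prop:rate}. Indeed, \eqref{eq:GN} gives \eqref{eq:dec1}, and the inequality $[V(t)]\le t^{-1/2}N_t(V(t))$ gives \eqref{eq:dec2}.

\subsection{Proof of Proposition \ref{prop:small}}

By \eqref{eq:energy}, the quantity
\[
\delta(t)=\int_{t/4}^{t/2}\|\nabla V(s)\|_{L^2}^2\dd s
\]
tends to $0$ as $t\to0$ and as $t\to\infty$. Fix $t>0$ and choose $\tau\in[t/4,t/2]$ such that $t\|\nabla V(\tau)\|_{L^2}^2\le4\delta(t)$. The function
\[
k(\sigma)=\max_{0\le s\le\sigma}\sqrt s\,[V(\tau+s)],\qquad0\le\sigma\le t,
\]
is continuous and nondecreasing, and $k(0)=0$. By \eqref{eq:Q1} with $\theta=\frac12$ and \eqref{eq:energy},
\[
\bigl|Q(V(\tau+s),V(\tau+s))\bigr|_{1/2}\le C\|V_0\|^{1/2}k(\sigma)^{3/2}s^{-3/4},\qquad0<s\le\sigma .
\]
We apply Lemma \ref{lem:S}(i) to the first term of \eqref{eq:duh}, and Lemma \ref{lem:S}(iii) with $\theta=\frac12$, $\mu=0$ to the second. This gives
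\begin{equation}\label{eq:boot}
k(\sigma)\le C_0\bigl(\delta(t)^{1/4}+k(\sigma)^{3/2}\bigr),\qquad0\le\sigma\le t,
\end{equation}
where $C_0=C\|V_0\|^{1/2}$ does not depend on $t$.

Let $\varepsilon>0$ be any number with $C_0\varepsilon^{1/2}<\frac12$. For all small $t$ and all large $t$ we have $C_0\delta(t)^{1/4}\le\varepsilon/2$. For these $t$, \eqref{eq:boot} prevents $k$ from taking the value $\varepsilon$, so $k<\varepsilon$ on $[0,t]$ by continuity. Since $t-\tau\ge t/2$, we conclude that $\eta(t)\le\sqrt2\,k(t-\tau)<\sqrt2\,\varepsilon$. \qed

\subsection{Proof of Proposition \ref{prop:rate}}

Fix $\theta\in(2\gamma,1)$ and write $X(t)=N_t(V(t))=\|V(t)\|+\eta(t)$. By Proposition \ref{prop:small}, continuity and \eqref{eq:energy}, the functions $\eta$ and $X$ are bounded on $(0,\infty)$. In particular
\[
M(T)=\sup_{0<t\le T}t^\gamma X(t)
\]
is finite for every $T>0$. Given $\varepsilon>0$, choose $T_\varepsilon$ such that $\eta\le\varepsilon$ on $[T_\varepsilon,\infty)$, and set $K_\varepsilon=T_\varepsilon^\gamma\sup_{s>0}\eta(s)X(s)$. Distinguishing the cases $s\le T_\varepsilon$ and $s>T_\varepsilon$, we deduce from \eqref{eq:Q2} that
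\[
|Q(V(s),V(s))|_\theta\le Cs^{\frac\theta2-1}\eta(s)X(s)\le C\bigl(K_\varepsilon+\varepsilon M(T)\bigr)s^{\frac\theta2-1-\gamma},\qquad0<s\le T .
\]
By Lemma \ref{lem:S}(iii) with $\mu=\gamma$, the integral in \eqref{eq:duh} converges at $s=0$, so that \eqref{eq:duh} holds with $\tau=0$. The same lemma bounds this integral, while Lemma \ref{lem:S}(ii) and \eqref{eq:Lq} give $N_t(S(t)V_0)\le Ct^{-\gamma}\|V_0\|_{L^q}$. Altogether,
\[
M(T)\le C_1\bigl(\|V_0\|_{L^q}+K_\varepsilon+\varepsilon M(T)\bigr),
\]
with $C_1$ independent of $\varepsilon$ and $T$. The choice $\varepsilon=1/(2C_1)$ bounds $M(T)$ uniformly in $T$. This proves the proposition, and with it Theorem \ref{thm:main}. \qed

\section{Local stability of the Lamb--Oseen vortex}\label{sec:oseen}

We now prove Theorem \ref{thm:oseen}. The fixed-point scheme is that of \cite{GM,FH}, with Lemma \ref{lem:S} in place of the $L^p$--$L^q$ estimates. As before, $\gamma=\frac1q-\frac12$ and $\theta\in(2\gamma,1)$ is fixed.

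\subsection{The perturbed system}

The field $\Theta$ solves the heat equation, and $\Theta\cdot\nabla\Theta=-G^2x$ is the gradient of a radial function. Thus $\alpha\Theta$ solves the Navier--Stokes equations with a radial pressure. On $\partial B_0$ it is a rotation with angular velocity $\alpha G(t,1)$. By symmetry it exerts no force on the disk, and its torque is $2\pi\alpha\,\partial_rG(t,1)$. It therefore solves \eqref{eq:NS}--\eqref{eq:Newton} up to the error $\alpha\zeta$ in the last equation, where
\[
\zeta(t)=2\pi\,\partial_rG(t,1)-\mathcal J\partial_tG(t,1).
\]
Differentiating the identity $G(t,r)=\frac1{8\pi(1+t)}\int_0^1e^{-\lambda r^2/(4(1+t))}\dd\lambda$ gives $|\zeta(t)|\le C(1+t)^{-2}$.

Let $W(t)\in\LL$ represent the triplet $(v-\alpha\Theta,\ \ell,\ \omega-\alpha G(\cdot,1))$ at time $t_0+t$, and let $W_0$ represent $(w_0,\ell_0,\omega_0)$. As in \cite{FH}, a mild solution is a solution $W\in C([0,\infty);\LL)\cap C((0,\infty);\HH)$ of
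\begin{equation}\label{eq:mild}
W(t)=S(t)W_0+\int_0^tS(t-s)F_s(W(s))\dd s,\qquad F_s(U)=-Q(U,U)-\alpha L_s(U)+\alpha Z_s .
\end{equation}
Here, with $\Theta$ evaluated at time $t_0+s$,
\[
L_s(U)(\Phi)=\int_{\F}\bigl(\Theta\cdot\nabla U+(U-\ell_U)\cdot\nabla\Theta\bigr)\cdot\Phi,\qquad Z_s(\Phi)=\zeta(t_0+s)\,\omega_\Phi .
\]

\begin{lem}\label{lem:L}
For all $t_0\ge0$, $s>0$ and $U\in\HH$,
\[
|L_s(U)|_\theta\le Cs^{-\frac12}(1+s)^{\frac{\theta-1}2}N_s(U),\qquad|Z_s|_\theta\le C(1+s)^{-2}.
\]
In particular, $|L_s(U)|_\theta\le Cs^{\frac\theta2-1}N_s(U)$ and $|Z_s|_\theta\le Cs^{\frac\theta2-1}\min(1,s^{-\gamma})$.
\end{lem}

\begin{proof}
Let $a=2/\theta$ and $b=2/(1-\theta)$ again. By H\"older's inequality and \eqref{eq:GN} applied to $\|\Phi\|_{L^b}$,
\[
|L_s(U)|_\theta\le C\bigl(\|\Theta\|_{L^a}\|\nabla U\|_{L^2}+|\ell_U|\,\|\nabla\Theta\|_{L^{b'}}+\|U\|_{L^a}\|\nabla\Theta\|_{L^2}\bigr).
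\]
We have $\Theta(t,x)=(1+t)^{-1/2}\Theta(0,x/\sqrt{1+t})$, where $\Theta(0,\cdot)$ is smooth, decays like $|x|^{-1}$, and has a gradient that decays like $|x|^{-2}$. Since $a>2$ and $b'>1$, scaling gives
\[
\|\Theta\|_{L^a}+\|\nabla\Theta\|_{L^{b'}}\le C(1+s)^{\frac{\theta-1}2},\qquad\|\nabla\Theta\|_{L^2}\le C(1+s)^{-\frac12}.
\]
The first bound now follows from $[U]\le s^{-1/2}N_s(U)$ and $\|U\|_{L^a}\le Cs^{\frac{\theta-1}2}N_s(U)$. The second follows from $|\omega_\Phi|\le C\|\Phi\|_{L^b}$.
\end{proof}

\subsection{Proof of Theorem \ref{thm:oseen}}

The constants $C_2,C_3,C_4$ below depend only on $q$, $\theta$, $m$ and $\mathcal J$. We fix $\rho>0$ so small that $\rho\max(6C_2,2C_3,2C_4)\le1$. We then choose $\varepsilon_0$ so that $|\alpha|\le\rho$ and $C_2(\|W_0\|+|\alpha|)\le\rho/2$.

\medskip\noindent\emph{Existence.}
Let $Y$ be the Banach space of all $W\in C((0,\infty);\HH)$ such that $\|W\|_Y=\sup_{t>0}N_t(W(t))$ is finite. Denote the right-hand side of \eqref{eq:mild} by $\mathcal TW$. By \eqref{eq:Q2}, Lemma \ref{lem:L} and Lemma \ref{lem:S} with $\mu=0$,
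\begin{align*}
\|\mathcal TW\|_Y&\le C_2\bigl(\|W_0\|+|\alpha|+|\alpha|\,\|W\|_Y+\|W\|_Y^2\bigr),\\
\|\mathcal TW-\mathcal T\widetilde W\|_Y&\le C_2\bigl(|\alpha|+\|W\|_Y+\|\widetilde W\|_Y\bigr)\|W-\widetilde W\|_Y .
\end{align*}
The continuity of $\mathcal TW$ on $(0,\infty)$ follows from the substitution $s=t\sigma$ and dominated convergence. Hence $\mathcal T$ is a contraction of the closed ball of radius $\rho$ in $Y$, and has a unique fixed point $W$ there. For small data, the solution constructed in \cite{FH} solves \eqref{eq:mild} and lies in this ball, so it coincides with $W$.

\medskip\noindent\emph{Decay.}
The quantity $M(T)=\sup_{0<t\le T}t^\gamma N_t(W(t))$ is finite. By \eqref{eq:Q2} and Lemma \ref{lem:L},
\[
|F_s(W(s))|_\theta\le C\bigl(|\alpha|+\rho M(T)\bigr)s^{\frac\theta2-1-\gamma},\qquad0<s\le T .
\]
Lemma \ref{lem:S} with $\mu=\gamma$ and \eqref{eq:Lq} then give $M(T)\le C_3\bigl(\|W_0\|_{L^q}+|\alpha|+\rho M(T)\bigr)$. Thus $M(T)$ is bounded independently of $T$, and \eqref{eq:GN} yields the estimates of the theorem.

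\medskip\noindent\emph{Initial condition.}
Let $\kappa=\limsup_{t\to0}\sqrt t\,[W(t)]\le\rho$. By \eqref{eq:Q2} and the first two bounds of Lemma \ref{lem:L}, we have $\limsup_{s\to0}s^{1-\theta/2}|F_s(W(s))|_\theta\le C\rho\kappa$. Lemma \ref{lem:S}(iii) with $\mu=0$ then gives
\[
\limsup_{t\to0}N_t\bigl(W(t)-S(t)W_0\bigr)\le C_4\rho\kappa .
\]
Moreover $\sqrt t\,[S(t)W_0]\to0$ as $t\to0$. This holds for $W_0\in\HH$ by Lemma \ref{lem:S}(i), and extends to $\LL$ by density and Lemma \ref{lem:S}(ii). Hence $\kappa\le\kappa/2$, so $\kappa=0$, and $W(t)\to W_0$ in $\LL$ as $t\to0$. \qed

\begin{thebibliography}{9}

\bibitem{BM} W. Borchers and T. Miyakawa, $L^2$-decay for Navier--Stokes flows in unbounded domains, with application to exterior stationary flows, \emph{Arch. Rational Mech. Anal.} 118 (1992), 273--295.

\bibitem{EHL} S. Ervedoza, M. Hillairet and C. Lacave, Long-time behavior for the two-dimensional motion of a disk in a viscous fluid, \emph{Comm. Math. Phys.} 329 (2014), 325--382; arXiv:1301.4420.

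\bibitem{FH} G. Ferriere and M. Hillairet, Unbounded-energy solutions to the fluid+disk system and long-time behavior for large initial data, \emph{C. R. Math.} 361 (2023), 453--485. Theorem numbers refer to arXiv:2201.01949.

\bibitem{FK} H. Fujita and T. Kato, On the Navier--Stokes initial value problem I, \emph{Arch. Rational Mech. Anal.} 16 (1964), 269--315.

\bibitem{GM} T. Gallay and Y. Maekawa, Long-time asymptotics for two-dimensional exterior flows with small circulation at infinity, \emph{Anal. PDE} 6 (2013), 973--991; arXiv:1202.4969.

\bibitem{KO} H. Kozono and T. Ogawa, Decay properties of strong solutions for the Navier--Stokes equations in two-dimensional unbounded domains, \emph{Arch. Rational Mech. Anal.} 122 (1993), 1--17.

\bibitem{LT} C. Lacave and T. Takahashi, Small moving rigid body into a viscous incompressible fluid, \emph{Arch. Rational Mech. Anal.} 223 (2017), 1307--1335; arXiv:1506.08964.

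\bibitem{Leray} J. Leray, Sur le mouvement d'un liquide visqueux emplissant l'espace, \emph{Acta Math.} 63 (1934), 193--248.

\bibitem{TT} T. Takahashi and M. Tucsnak, Global strong solutions for the two-dimensional motion of an infinite cylinder in a viscous fluid, \emph{J. Math. Fluid Mech.} 6 (2004), 53--77.

\end{thebibliography}

\end{document}
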